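\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\MVal}{\operatorname{MVal}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Minkowski valuations with a polytope in their range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The continuous Minkowski valuations on convex bodies in $\RR^n$, $n\ge3$, which are translation invariant and commute with rotations form an infinite dimensional cone that has not been classified. Schneider and Schuster showed that if such a valuation maps every polytope to a polytope, then it is a combination of the identity, the reflection and the projection body operator.

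We prove that the same conclusion holds as soon as one convex body with interior points is mapped to a polytope. No homogeneity, parity or monotonicity is assumed. The result follows from a structure theorem: every valuation in the cone is the sum of a unique combination of these three operators and of a valuation whose values are, in a precise sense, free of edges. We also deduce that apart from the multiples of the identity and of the reflection, all of these valuations have nowhere dense range.

As a further application we show that the normalized iterates of every non-trivial Minkowski endomorphism converge to a ball. This removes the weak monotonicity assumption from a theorem of Kiderlen on fixed bodies.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\KK^n$ be the space of non-empty compact convex subsets of $\RR^n$, with the Hausdorff metric and with Minkowski addition. A map $\Phi:\KK^n\to\KK^n$ is a \emph{Minkowski valuation} if
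\[
\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L
\]
whenever $K,L,K\cup L\in\KK^n$. The best known example is Minkowski's projection body operator $\Pi$. In terms of the support function $h_K(u)=\max_{x\in K}\ip xu$ it is given by
\[
h_{\Pi K}(u)=V_{n-1}(K|u^\perp),\qquad u\in\Sp,
\]
where $V_i$ is the $i$-th intrinsic volume and $K|u^\perp$ is the orthogonal projection of $K$ onto $u^\perp$. Ludwig characterized this operator by its behavior under linear maps:

\begin{thm}[\cite{Ludwig}]\label{thm:ludwig}
Let $\Phi$ be a continuous and translation invariant Minkowski valuation such that $\Phi(AK)=A^{-T}\Phi K$ for all $A\in SL(n)$ and $K\in\KK^n$. Then $\Phi=c\Pi$ for some $c\ge0$.
\end{thm}

Our subject is the Euclidean version of this setting, in which $SL(n)$ is replaced by the rotation group. We assume throughout that $n\ge3$, and we use \cite{SchneiderBook} as a general reference for convex geometry.

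\begin{defn}
We write $\MVal$ for the cone of continuous, translation invariant Minkowski valuations such that $\Phi(\vartheta K)=\vartheta\Phi K$ for all $\vartheta\in SO(n)$ and $K\in\KK^n$. We say that $\Phi$ has \emph{degree} $j\in\{0,\dots,n\}$ if $\Phi(\lambda K)=\lambda^j\Phi K$ for all $\lambda>0$.
\end{defn}

The elements of degree $1$ are exactly the Minkowski additive ones. They are called \emph{Minkowski endomorphisms}, and their study goes back to Schneider (\cite{Schneider74a,Schneider74b}). The role of the identity map is played by $JK=K-s(K)$, where $s(K)$ is the Steiner point of $K$. Let us call $\Phi$ \emph{classical} if there are $a,b,c\ge0$ such that
\begin{equation}\label{eq:classical}
\Phi K=aJK+bJ(-K)+c\Pi K\qquad\text{for all }K\in\KK^n.
\end{equation}

There are many other elements of $\MVal$, such as the projection body operators of lower order and the centered mean section operators. In fact the cone is infinite dimensional in each of the degrees $1,\dots,n-1$. Schuster and Wannerer (\cite{SW}) represented its elements by spherical convolutions, but it is not known which convolution kernels occur. The answer is known for \emph{weakly monotone} valuations, those for which $K\subseteq L$ implies that $\Phi L$ contains a translate of $\Phi K$. These were classified by Kiderlen (\cite{Kiderlen}) in degree $1$, and very recently by Brauner and Ortega-Moreno (\cite{BO2}) in general. However, Dorrek (\cite{Dorrek}) showed that not every element of $\MVal$ is weakly monotone. Following work of Parapatits and Wannerer (\cite{PW}), he also showed that an element of $\MVal$ need not be a sum of homogeneous Minkowski valuations.

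What sets the classical valuations apart in this large cone? Schneider and Schuster gave the following answer:

\begin{thm}[\cite{SS}]\label{thm:ss}
If $\Phi\in\MVal$ maps every polytope to a polytope, then $\Phi$ is classical.
\end{thm}

In the plane a single polygon is enough. Schneider proved in \cite{Schneider74b} that a planar endomorphism whose range contains a polygon other than a point is a finite sum of rotated and dilated copies of $J$. It is then natural to ask whether a single polytope is enough in higher dimensions, and this has been confirmed in several special cases. Schneider (\cite{Schneider74a}) treated endomorphisms whose range contains a segment. Schuster (\cite{Schuster}) treated even valuations of degree $n-1$, as well as even endomorphisms which map a zonoid to a polytope. Schneider and Schuster (\cite{SS}) treated valuations which vanish on all bodies of dimension $n-2$, and valuations of degree $j$ which map a body of dimension exactly $j$ to a polytope. For a general $\Phi$ their argument needs a body of each dimension $0,\dots,n$, each having $n+1$ different dilates that are mapped to polytopes. As far as we know, the question has remained open in every degree $1,\dots,n-2$.

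Our main result answers it for all of $\MVal$:

\begin{thm}\label{thm:main}
Let $\Phi\in\MVal$. If $\Phi K$ is a polytope for one convex body $K$ with non-empty interior, then $\Phi$ is classical.
\end{thm}

Note that $K$ itself is not assumed to be a polytope. Theorem \ref{thm:lower} below gives the corresponding statement when $K$ has empty interior. For homogeneous valuations no assumption on $K$ is needed:

\begin{cor}\label{cor:homog}
Let $\Phi\in\MVal$ have degree $j$, and assume that its range contains a polytope with more than one point. Then $\Phi$ is classical. In particular $j=1$ or $j=n-1$.
\end{cor}

Both statements come from a structure theorem that holds with no assumption on $\Phi$. Recall that the first area measure $S_1(P)$ of a polytope $P$ is carried by the normal vectors of its edges, and hence by finitely many \emph{great subspheres} $\Sp\cap v^\perp$. We give a name to the opposite behavior:

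\begin{defn}
A convex body $M$ is \emph{edgeless} if $S_1(M)$ vanishes on every great subsphere.
\end{defn}

Since $S_1$ is Minkowski additive, the only polytopes that can be summands of an edgeless body are points.

\begin{thm}\label{thm:split}
For every $\Phi\in\MVal$ there are unique $a,b,c\ge0$ and a unique $\Psi\in\MVal$ with edgeless values such that
\begin{equation}\label{eq:split}
\Phi K=aJK+bJ(-K)+c\Pi K+\Psi K\qquad\text{for all }K\in\KK^n.
\end{equation}
Moreover, every body in the closure of the range of $\Psi$ is edgeless.
\end{thm}

The essential point is that $\Psi K$ is a convex body, and not only a formal difference of two bodies. This is what rules out cancellations between the different degrees, and allows us to draw conclusions from a single value of $\Phi$.

The last assertion of Theorem \ref{thm:split} also tells us how large the range of $\Phi$ can be. The range always lies in the set $\KK^n_s$ of bodies with Steiner point $0$. Schneider determined the surjective endomorphisms in \cite{Schneider74a}, and Schuster proved in \cite{Schuster} that in degree $n-1$ the range is nowhere dense. We extend both results:

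\begin{thm}\label{thm:dense}
The range of $\Phi\in\MVal$ is nowhere dense in $\KK^n_s$, unless there is a real number $\lambda\ne0$ such that $\Phi K=\lambda JK$ for all $K$.
\end{thm}

We proceed in the following order. Section \ref{sec:area} contains three lemmas on area measures. In Section \ref{sec:repr} we show that $S_1(\Phi K)$ is obtained from the area measures of $K$ by convolution with finite measures. In Section \ref{sec:split} we examine the atoms of these measures and prove Theorem \ref{thm:split}. Theorems \ref{thm:main} and \ref{thm:dense} and Corollary \ref{cor:homog} are deduced in Section \ref{sec:range}, where we also check that their assumptions are needed. Section \ref{sec:fixed} applies Theorem \ref{thm:split} to fixed bodies and iterates of Minkowski endomorphisms.

\section{Area measures and great subspheres}\label{sec:area}

We write $B$ for the Euclidean unit ball and $\sigma$ for the uniform probability measure on $\Sp$. All measures on $\Sp$ and on $[-1,1]$ are finite signed Borel measures. The area measures $S_i(K)$, $1\le i\le n-1$, are normalized so that $S_i(B)=\sigma$. We will use the following standard facts, for which see Chapter 4 and Sections 2.5 and 8.3 of \cite{SchneiderBook}.

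\begin{enumerate}
\item[(A1)] The map $K\mapsto S_i(K)$ is a weakly continuous, translation invariant valuation of degree $i$, and $S_i(-K,\omega)=S_i(K,-\omega)$. The measure $S_i(K)$ is non-negative and its total mass is a fixed positive multiple of $V_i(K)$. In particular it is zero if and only if $\dim K<i$.
\item[(A2)] For a polytope $P$, the measure $S_i(P)$ is a fixed positive multiple of
\[
\sum_{\dim F=i}V_i(F)\,\HH^{n-1-i}|_{N(P,F)}.
\]
The sum is over the $i$-dimensional faces, and $N(P,F)\subseteq\Sp$ is the set of outer unit normals of $P$ at $F$.
\item[(A3)] We have $S_1(K)=(\Box h_K)\sigma$ as distributions, where $\Box=\mathrm{Id}+\frac1{n-1}\Delta_{\Sp}$.
\item[(A4)] For $f\in C^\infty(\Sp)$, let $Af(u)$ be the Hessian at $u$ of the $1$-homogeneous extension of $f$, restricted to $u^\perp$. Then $f$ is a support function if and only if $Af\succeq0$ everywhere. If $f=h_K$, then the density of $S_i(K)$ with respect to $\sigma$ is the $i$-th elementary symmetric function of the eigenvalues of $Af$, divided by $\binom{n-1}i$.
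\end{enumerate}

For $u\in\Sp$ and $t\in[-1,1]$, let $\sigma_{u,t}$ be the uniform probability measure on $\{x\in\Sp:\ip xu=t\}$. Given a measure $\nu$ on $[-1,1]$, we define an operator $T_\nu$ on continuous functions and on measures by
\[
T_\nu f(u)=\iint f\dd\sigma_{u,t}\dd\nu(t),\qquad
T_\nu\mu=\iint\sigma_{u,t}\dd\nu(t)\dd\mu(u).
\]
These are exactly the convolutions with zonal measures. We have $\int f\dd(T_\nu\mu)=\int T_\nu f\dd\mu$, so $T_\nu$ is weakly continuous on measures. We also have $T_\nu(f\sigma)=(T_\nu f)\sigma$.

Let $P_m$ be the Legendre polynomial of dimension $n$ and degree $m$, with $P_m(1)=1$. If $Y$ is a spherical harmonic of degree $m$, then (see \cite{Groemer})
\begin{equation}\label{eq:mult}
T_\nu Y=\Big(\int P_m\dd\nu\Big)Y,\qquad \Box Y=\beta_mY,\qquad\text{where }\beta_m=\frac{(1-m)(m+n-1)}{n-1}.
\end{equation}

Let us say that a measure on $\Sp$ is \emph{spread} if its total variation vanishes on every great subsphere. Thus $M$ is edgeless when $S_1(M)$ is spread. Our first lemma says that most convolutions are spread:

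\begin{lem}\label{lem:spread}
Let $\nu$ be a measure on $[-1,1]$ with no atoms at $\pm1$, and let $\mu$ be a measure on $\Sp$. If $\nu(\{0\})=0$, or if $\mu$ has no atoms, then $T_\nu\mu$ is spread.
\end{lem}

\begin{proof}
Fix $v\in\Sp$. For $|t|<1$ the measure $\sigma_{u,t}$ is uniform on a sphere of dimension $n-2\ge1$ in the hyperplane $\{\ip xu=t\}$. Any other hyperplane meets this sphere in a null set. Hence $\sigma_{u,t}(v^\perp)=0$ unless $t=0$ and $u=\pm v$, and so
\[
|T_\nu\mu|(\Sp\cap v^\perp)\le|\nu|(\{0\})\cdot|\mu|(\{v,-v\})=0.\qedhere
\]
\end{proof}

It is well known that area measures of order less than $n-1$ have no atoms. We need the same fact for their limits, along sequences of bodies that may be unbounded:

\begin{lem}\label{lem:atoms}
Let $1\le i\le n-2$. If $K_j\in\KK^n$ and $S_i(K_j)\to\mu$ weakly, then $\mu$ has no atoms. In particular $S_i(K)$ has no atoms.
\end{lem}

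\begin{proof}
Let $S_i'(K|v^\perp)$ be the normalized area measure of $K|v^\perp$ as a body in $v^\perp$. We use the projection formula
\[
\int f\dd S_i(K)=\int_{\Sp}\int_{\Sp\cap v^\perp}f\dd S_i'(K|v^\perp)\dd\sigma(v),\qquad f\in C(\Sp).
\]
For smooth $h_K$ this follows from (A4), because the normalized $i$-th elementary symmetric function of a symmetric operator is the average of the determinants of its compressions to $i$-dimensional subspaces. The general case follows by continuity.

If $0\le f\le1$, the formula and the inequality $V_i(K|v^\perp)\le V_i(K)$ give
\[
\int f\dd S_i(K_j)\le C_nV_i(K_j)\cdot\sigma\{v:\ v^\perp\cap\operatorname{supp}f\ne\emptyset\}.
\]
The numbers $V_i(K_j)$ are bounded by (A1). Take $f$ with $f(u)=1$ which is supported in a small cap around $u$. Letting first $j\to\infty$ and then shrinking the cap, we get $\mu(\{u\})=0$.
\end{proof}

The measure $S_1(M)$ only records the trace of the Hessian of $h_M$. On a hyperplane, however, the trace determines the whole Hessian. This gives a way to recognize polytopal summands:

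\begin{lem}\label{lem:summand}
Let $M\in\KK^n$.
\begin{enumerate}
\item $S_1(M)$ vanishes on every linear subspace of codimension $2$.
\item If $Q$ is a polytope and $S_1(M)-S_1(Q)$ is spread, then $h_M-h_Q$ is a support function.
\end{enumerate}
\end{lem}

\begin{proof}
The distributional Hessian $H_M$ of the convex function $h_M:\RR^n\to\RR$ is a Radon measure with values in the positive semi-definite matrices. Denote its trace by $\tau_M$. By (A3), on $\RR^n\setminus\{0\}$ the measure $\tau_M$ is a fixed positive multiple of $r^{n-2}\dd r\otimes S_1(M)$ in polar coordinates.

Fix orthogonal unit vectors $v,w$. The measure $\ip{H_Mw}w$ is the integral over $x\in w^\perp$ of the second derivatives of $h_M$ along the lines $x+\RR w$. Such a line meets $v^\perp$ only if $x\in v^\perp\cap w^\perp$, which is a null subset of $w^\perp$. Hence $\ip{H_Mw}w$ vanishes on $v^\perp$. This holds for all $w\perp v$, so by positive semi-definiteness
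\begin{equation}\label{eq:rankone}
H_M(Z)=\tau_M(Z)\,v\otimes v\qquad\text{for every bounded Borel set }Z\subseteq v^\perp.
\end{equation}
Applying \eqref{eq:rankone} to two different hyperplanes shows that $\tau_M$ vanishes on their intersection. This proves the first claim, and also shows that $\tau_M(\{0\})=0$.

For the second claim, choose a finite union $U$ of linear hyperplanes such that $h_Q$ is locally linear outside $U$. By assumption $\tau_M$ and $\tau_Q$ agree on each of these hyperplanes. By \eqref{eq:rankone}, $H_M$ and $H_Q$ then agree on $U$. Therefore the Hessian of $h_M-h_Q$ is the restriction of $H_M$ to $\RR^n\setminus U$, which is positive semi-definite. So the continuous $1$-homogeneous function $h_M-h_Q$ is convex.
\end{proof}

\section{A representation theorem for first area measures}\label{sec:repr}

We start from the representation theorem of Schuster and Wannerer, written in our notation:

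\begin{thm}[\cite{SW}]\label{thm:sw}
For every $\Phi\in\MVal$ there are constants $c_0,c_n\ge0$ and measures $\mu_1,\dots,\mu_{n-1}$ on $[-1,1]$ with $\int t\dd\mu_i(t)=0$, such that for all $K\in\KK^n$
\begin{equation}\label{eq:sw}
h_{\Phi K}\,\sigma=\big(c_0+c_nV_n(K)\big)\sigma+\sum_{i=1}^{n-1}T_{\mu_i}S_i(K).
\end{equation}
\end{thm}

In particular $h_{\Phi K}$ is orthogonal to the linear functions, which means that $s(\Phi K)=0$. Hence $0\in\Phi K$, and $S_1(\Phi K)=0$ only if $\Phi K=\{0\}$.

Applying $\Box$ to \eqref{eq:sw} gives a formula for $S_1(\Phi K)$, whose kernels are a priori only distributions. We want to speak about their atoms, so we have to know that they are measures:

\begin{thm}\label{thm:repr}
For every $\Phi\in\MVal$ there are constants $c_0,c_n\ge0$ and measures $\nu_1,\dots,\nu_{n-1}$ on $[-1,1]$ such that for all $K\in\KK^n$
\begin{equation}\label{eq:repr}
S_1(\Phi K)=\big(c_0+c_nV_n(K)\big)\sigma+\sum_{i=1}^{n-1}T_{\nu_i}S_i(K).
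\end{equation}
\end{thm}

For endomorphisms this is a theorem of Dorrek (\cite{Dorrek}), and for homogeneous valuations it is due to Brauner and Ortega-Moreno (\cite{BO1}). From these works we take the idea of testing convexity on bodies of revolution, whose area measures were described by Firey (\cite{Firey}). The new difficulty is that only the whole sum in \eqref{eq:repr} is known to be non-negative, while perturbing a body changes all of its area measures together. We therefore perturb $n-1$ balls of different radii at once, in such a way that the changes cancel in all orders but one.

Fix $e\in\Sp$. For a function $\varphi$ on $[-1,1]$ we write $\tilde\varphi(u)=\varphi(\ip eu)$, and $\|\varphi\|$ is the supremum norm on $[-1,1]$. For smooth $\varphi$ we have $\Box\tilde\varphi=\widetilde{\LL\varphi}$, where
\[
\LL\varphi=\varphi-t\varphi'+\frac{1-t^2}{n-1}\varphi''.
\]
In particular $\LL P_m=\beta_mP_m$. We call a polynomial \emph{centered} if it is a linear combination of the $P_m$ with $m\ne1$.

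\begin{lem}\label{lem:revolution}
Fix $1\le i\le n-1$ and put $p_l=\sum_{k=1}^{n-1}k^l$. There is $\varepsilon>0$ with the following property. For every centered polynomial $\varphi$ with $\|\varphi\|\le\varepsilon$ there are $K_1,\dots,K_{n-1}\in\KK^n$ with $V_n(K_k)\le V_n(nB)$ such that, for $1\le l\le n-1$,
\[
\sum_{k=1}^{n-1}S_l(K_k)=\begin{cases}(p_i+\tilde\varphi)\,\sigma& l=i,\\ p_l\,\sigma& l\ne i.\end{cases}
\]
\end{lem}

\begin{proof}
We first describe a convenient family of bodies of revolution. If $\rho\in C^\infty[-1,1]$ and $\rho'(0)=0$, then $\rho'(t)/t$ is smooth and we set
\[
\DD\rho=-(1-t^2)\,\frac{\rho'(t)}{t}.
\]
This operator obeys the chain rule $\DD(r\circ\rho)=r'(\rho)\,\DD\rho$. Define $\eta$ by $\eta''=-\rho'/t$, $\eta(0)=\rho(0)$ and $\eta'(0)=0$. Then $\eta-t\eta'=\rho$. At a point $u$ with $\ip eu=t$, the operator $A\tilde\eta$ has the eigenvalue $\eta-t\eta'=\rho$ with multiplicity $n-2$, and its remaining eigenvalue is $\eta-t\eta'+(1-t^2)\eta''=\rho+\DD\rho$. If both are positive on $[-1,1]$, then by (A4) $\tilde\eta$ is the support function of a body $K_\rho$. The density of $S_l(K_\rho)$, as a function of $t$, is
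\begin{equation}\label{eq:density}
\rho^l+\frac l{n-1}\rho^{l-1}\DD\rho=\Big(\mathrm{Id}+\frac{\DD}{n-1}\Big)(\rho^l).
\end{equation}
The important feature of \eqref{eq:density} is that it is linear in $\rho^l$.

Next, let $\varphi$ be a centered polynomial. Since $\beta_m\ne0$ for $m\ne1$, we can write $\varphi=\LL q$ for a polynomial $q$. The polynomial $g=q-tq'$ satisfies $g'(0)=0$ and
\begin{equation}\label{eq:g}
g+\frac{\DD g}{n-1}=\varphi.
\end{equation}
At a point $t_0$ where $g$ attains its maximum on $[-1,1]$ we have $\DD g(t_0)\ge0$. Indeed, $\DD g(t_0)=0$ if $t_0\ne0$, and $\DD g(0)=-g''(0)$. Hence $\max g\le\max\varphi$. The same applies to $-g$, so together with \eqref{eq:g} we obtain
\begin{equation}\label{eq:gbound}
\|g\|\le\|\varphi\|,\qquad\|\DD g\|\le2(n-1)\|\varphi\|.
\end{equation}

Now consider the map that sends $x\in\RR^{n-1}$ to its power sums $\big(\sum_kx_k^l\big)_{l=1}^{n-1}$. Its Jacobian at $(1,2,\dots,n-1)$ is a non-zero multiple of a Vandermonde determinant with distinct nodes. By the inverse function theorem there are smooth functions $r_1,\dots,r_{n-1}$, defined near $0\in\RR$, such that $r_k(0)=k$ and
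\begin{equation}\label{eq:power}
\sum_kr_k(z)^i=p_i+z,\qquad\sum_kr_k(z)^l=p_l\quad\text{for }l\ne i.
\end{equation}
Put $\rho_k=r_k\circ g$, so that $\rho_k'(0)=0$. By \eqref{eq:gbound} and the chain rule there is $\varepsilon>0$, independent of $\varphi$, such that for $\|\varphi\|\le\varepsilon$ these functions are defined and satisfy
\[
\|\rho_k-k\|\le\tfrac14,\qquad\|\DD\rho_k\|\le\tfrac14.
\]
The bodies $K_k=K_{\rho_k}$ therefore exist, and all eigenvalues of $Ah_{K_k}$ lie in $[\frac12,n]$. In particular $V_1(K_k)\le V_1(nB)$, so $V_n(K_k)\le V_n(nB)$ by Urysohn's inequality. Summing \eqref{eq:density} over $k$ and using \eqref{eq:power} and \eqref{eq:g} gives the required area measures.
\end{proof}

With these test bodies at hand, the theorem follows from the Riesz representation theorem:

\begin{proof}[Proof of Theorem \ref{thm:repr}]
Take $c_0,c_n$ and $\mu_1,\dots,\mu_{n-1}$ from Theorem \ref{thm:sw}. Fix $i$, and define a linear functional on polynomials by $\Lambda_i(\varphi)=\int\LL\varphi\dd\mu_i$. We claim that it is bounded with respect to the supremum norm.

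Let $\varphi$ and $K_1,\dots,K_{n-1}$ be as in Lemma \ref{lem:revolution}, and let $M=\Phi K_1+\dots+\Phi K_{n-1}$. Summing \eqref{eq:sw} over these bodies gives $h_M=\gamma+T_{\mu_i}\tilde\varphi$, where
\[
\gamma=(n-1)c_0+c_n\sum_kV_n(K_k)+\sum_lp_l\,\mu_l([-1,1]).
\]
By the volume bound, $\gamma\le C$ for a constant $C$ that does not depend on $\varphi$. The function $\tilde\varphi$ is a finite sum of spherical harmonics, and on such sums $\Box$ commutes with $T_{\mu_i}$ by \eqref{eq:mult}. Since $\Box h_M$ is the continuous density of the non-negative measure $S_1(M)$, we get
\[
0\le\Box h_M(e)=\gamma+T_{\mu_i}\widetilde{\LL\varphi}\,(e)=\gamma+\Lambda_i(\varphi)\le C+\Lambda_i(\varphi).
\]
Using this for both $\varphi$ and $-\varphi$ and rescaling, we see that $|\Lambda_i(\varphi)|\le\frac C\varepsilon\|\varphi\|$ for all centered polynomials. An arbitrary polynomial $\varphi$ becomes centered after subtracting $\alpha t$, where $\alpha=n\int\tilde\varphi(u)\ip eu\dd\sigma(u)$. Since $|\alpha|\le n\|\varphi\|$ and $\LL t=0$, the claim follows.

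By the theorems of Weierstrass and Riesz, $\Lambda_i$ is given by integration against a measure $\nu_i$ on $[-1,1]$. In particular $\int P_m\dd\nu_i=\beta_m\int P_m\dd\mu_i$ for all $m$. By (A3), \eqref{eq:mult} and \eqref{eq:sw}, every spherical harmonic has the same integral against the two sides of \eqref{eq:repr}. Hence these measures are equal.
\end{proof}

\section{The splitting theorem}\label{sec:split}

The classical valuations are easy to locate in \eqref{eq:repr}. The operator $T_{\delta_1}$ is the identity and $T_{\delta_{-1}}$ is the reflection in the origin. As for $\Pi$, Cauchy's formula says that $h_{\Pi K}$ is a fixed positive multiple of $\int h_{[-v,v]}\dd S_{n-1}(K,v)$, and by (A2) the measure $S_1([-v,v])$ is a fixed positive multiple of $\sigma_{v,0}$. So there is a constant $\gamma_n>0$ with
\begin{equation}\label{eq:pi}
S_1(\Pi K)=\gamma_nT_{\delta_0}S_{n-1}(K).
\end{equation}
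This tells us which atoms to remove.

\begin{proof}[Proof of Theorem \ref{thm:split}, existence and uniqueness]
Take $\nu_1,\dots,\nu_{n-1}$ from Theorem \ref{thm:repr}, and put
\[
a_i=\nu_i(\{1\}),\qquad b_i=\nu_i(\{-1\}),\qquad c=\nu_{n-1}(\{0\})/\gamma_n.
\]
Let $\nu_i'$ be the restriction of $\nu_i$ to $(-1,1)$ if $i\le n-2$, and to $(-1,1)\setminus\{0\}$ if $i=n-1$. Then
\begin{equation}\label{eq:atoms}
S_1(\Phi K)=\sum_{i=1}^{n-1}\big(a_iS_i(K)+b_iS_i(-K)\big)+cS_1(\Pi K)+R(K),
\end{equation}
where
\begin{equation}\label{eq:R}
R(K)=\big(c_0+c_nV_n(K)\big)\sigma+\sum_{i=1}^{n-1}T_{\nu_i'}S_i(K).
\end{equation}
By Lemmas \ref{lem:spread} and \ref{lem:atoms}, the measure $R(K)$ is spread for every $K$.

We first show that $a_i=b_i=0$ for $i\ge2$. If not, let $i\ge2$ be the largest index for which this fails. Let $P$ be a simplex of dimension $i+1$, let $F$ be one of its $i$-dimensional faces, and put $\omega=N(P,F)$. This is a closed hemisphere of the unit sphere of the $(n-i)$-dimensional space orthogonal to $F$ (a single point if $i=n-1$). No other $i$-dimensional face of $P$ is parallel to $F$, so (A2) gives
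\[
S_i(P,\omega)>0,\qquad S_i(P,-\omega)=0.
\]
Now evaluate \eqref{eq:atoms} with $K=P$ on the sets $\pm\omega$. They lie in a subspace of codimension $2$. Hence they are null for $R(P)$, and by Lemma \ref{lem:summand} they are null for $S_1(\Phi P)$ and $S_1(\Pi P)$. For $l<i$ they are null for $\HH^{n-1-l}$, and so for $S_l(\pm P)$. What remains is $a_iS_i(P,\omega)=0$ and $b_iS_i(P,\omega)=0$, a contradiction. Writing $a=a_1$ and $b=b_1$, we have arrived at
\begin{equation}\label{eq:abc}
S_1(\Phi K)=aS_1(K)+bS_1(-K)+cS_1(\Pi K)+R(K).
\end{equation}

Next we show that $a,b,c\ge0$. This time let $P$ be a regular simplex of dimension $n$. Its edges are pairwise non-parallel, and none of them is parallel to a facet normal. By \eqref{eq:pi}, $S_1(\Pi P)$ is a combination with positive coefficients of the measures $\sigma_{v,0}$, where $v$ runs over the facet normals. Fix such a normal $v$ and put $\omega'=\Sp\cap v^\perp$. Fix also an edge $F$ and put $\omega=N(P,F)$. Since $P$ has interior points, $\omega$ is disjoint from $-\omega$. Thus each of the sets $\omega,-\omega,\omega'$ is charged by exactly one of the measures $S_1(P),S_1(-P),S_1(\Pi P)$, and \eqref{eq:abc} gives
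\begin{equation}\label{eq:coeff}
a=\frac{S_1(\Phi P,\omega)}{S_1(P,\omega)},\qquad
b=\frac{S_1(\Phi P,-\omega)}{S_1(P,\omega)},\qquad
c=\frac{S_1(\Phi P,\omega')}{S_1(\Pi P,\omega')}.
\end{equation}
These numbers are non-negative. The same computation applies to any decomposition \eqref{eq:split} in which $\Psi$ has edgeless values. It determines $a,b,c$, and with them $h_{\Psi K}$, so uniqueness follows.

It remains to construct $\Psi$. Let $\Phi_0K=aJK+bJ(-K)+c\Pi K$. If $K$ is a polytope then so is $\Phi_0K$, and $S_1(\Phi K)-S_1(\Phi_0K)=R(K)$ is spread. By Lemma \ref{lem:summand}, $h_{\Phi K}-h_{\Phi_0K}$ is then a support function. Since polytopes are dense and both maps are continuous, this holds for every $K\in\KK^n$. We may therefore define $\Psi K$ by $h_{\Psi K}=h_{\Phi K}-h_{\Phi_0K}$. The map $\Psi$ belongs to $\MVal$ because $\Phi$ and $\Phi_0$ do, and its values are edgeless because $S_1(\Psi K)=R(K)$.
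\end{proof}

The next proposition completes the proof of Theorem \ref{thm:split}, and records a formula that we will use repeatedly. We need the following theorem of Klain (Corollary 3.2 of \cite{Klain}): a continuous, translation invariant and even real valued valuation of degree $i$ which vanishes on all bodies of dimension $i$ is identically zero.

\begin{prop}\label{prop:mass}
Let $\Psi$ be the valuation constructed above.
\begin{enumerate}
\item There are $m_0,\dots,m_n\ge0$ such that $S_1(\Psi K,\Sp)=\sum_{i=0}^nm_iV_i(K)$ for all $K\in\KK^n$.
\item If $K_j\in\KK^n$ and $\Psi K_j\to M$, then $M$ is edgeless.
\end{enumerate}
\end{prop}

\begin{proof}
Taking total masses in \eqref{eq:R} gives the formula with real coefficients $m_i$, where $m_0=c_0$ and $m_n=c_n$. Define
\[
R_0(K)=2c_0\sigma,\qquad R_i(K)=T_{\nu_i'}\big(S_i(K)+S_i(-K)\big),\qquad R_n(K)=2c_nV_n(K)\sigma,
\]
where $1\le i\le n-1$. Each $R_i$ is even and has degree $i$, the total mass of $R_i(K)$ is $2m_iV_i(K)$, and
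\begin{equation}\label{eq:sym}
0\le S_1(\Psi K)\le S_1(\Psi K)+S_1(\Psi(-K))=\sum_{i=0}^nR_i(K).
\end{equation}
If $\dim L=i$, then $R_l(L)=0$ for $l>i$. Apply \eqref{eq:sym} to $\lambda L$, divide by $\lambda^i$ and let $\lambda\to\infty$. We find that $R_i(L)\ge0$, so $m_i\ge0$. This proves the first claim.

Suppose that $m_i=0$. Then for $\dim L=i$ the measure $R_i(L)$ is non-negative and has mass zero, so it vanishes. It follows that $R_i(K)=0$ for all $K$. This is obvious for $i=0$ and $i=n$, and otherwise it is Klain's theorem applied to $K\mapsto\int f\dd R_i(K)$ with $f\in C(\Sp)$.

Now let $\Psi K_j\to M$. By the first claim, the sequence $V_i(K_j)$ is bounded whenever $m_i>0$. After passing to a subsequence we may assume that for all such $i$ the numbers $V_i(K_j)$ converge and, if $1\le i\le n-1$, the measures $S_i(\pm K_j)$ converge weakly. By Lemmas \ref{lem:spread} and \ref{lem:atoms}, $R_i(K_j)$ then converges weakly to a spread measure. The other $R_i$ are zero. Passing to the limit in \eqref{eq:sym}, we see that $S_1(M)$ is dominated by a spread measure, so $M$ is edgeless.
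\end{proof}

\section{Polytopes in the range}\label{sec:range}

Throughout this section $a,b,c$ and $\Psi$ are given by Theorem \ref{thm:split}, and $m_0,\dots,m_n$ by Proposition \ref{prop:mass}. Theorem \ref{thm:main} is the case $d=n$ of the following statement:

\begin{thm}\label{thm:lower}
Let $\Phi\in\MVal$, and assume that $\Phi K$ is a polytope for some convex body $K$ of dimension $d$. Then
\[
\Phi L=aJL+bJ(-L)+c\Pi L
\]
for every $L\in\KK^n$ with $\dim L\le d$.
\end{thm}

\begin{proof}
The measure $S_1(\Psi K)$ is dominated by $S_1(\Phi K)$, which is carried by finitely many great subspheres. Since $\Psi K$ is edgeless, $S_1(\Psi K)=0$. So $\sum_im_iV_i(K)=0$. All terms are non-negative and $V_i(K)>0$ for $i\le d$, hence $m_0=\dots=m_d=0$. If $\dim L\le d$ we conclude that $S_1(\Psi L)=0$, that is $\Psi L=\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homog}]
We have $\Phi L=\lambda^{-j}\Phi(\lambda L)$ for all $\lambda>0$. By uniqueness, each of the four terms in \eqref{eq:split} has degree $j$. Hence $m_i=0$ for $i\ne j$, and the total mass of $S_1(\Phi L)$ is a multiple of $V_j(L)$. If $\Phi K$ is a polytope with more than one point, it follows that $\dim K\ge j$. The previous proof then gives $m_j=0$, so $\Psi L=\{0\}$ for all $L$.
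\end{proof}

For Theorem \ref{thm:dense} we use the density of indecomposable bodies, as Schuster did in \cite{Schuster}. Recall that for $n\ge3$ every summand of an $n$-dimensional simplicial polytope $P$ is a translate of $\lambda P$ for some $\lambda\ge0$ (see Section 3.2 of \cite{SchneiderBook}).

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Assume that the closure of the range contains a non-empty open subset of $\KK_s^n$. Simplicial polytopes are dense, and the centrally symmetric bodies form a closed set with empty interior. So there are an $n$-dimensional simplicial polytope $P\in\KK^n_s$ with $P\ne-P$ and bodies $K_j$ such that $\Phi K_j\to P$.

Each of the four summands of $\Phi K_j$ in \eqref{eq:split} lies in $\KK^n_s$ and so contains the origin. Hence each of them is contained in $\Phi K_j$. By the Blaschke selection theorem we may assume that all four converge. Each limit is a summand of $P$ with Steiner point $0$, so it equals $\lambda P$ for some $\lambda\ge0$. The limit of $c\Pi K_j$ is centrally symmetric and the limit of $\Psi K_j$ is edgeless. Both must therefore be $\{0\}$.

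It follows that $a+b>0$ and that $JK_j$ converges to a body $K$ with $P=aK+b(-K)$. If $a>0$ then $K$ is a positive multiple of $P$, and if $b>0$ then $-K$ is. Since $P\ne-P$, exactly one of $a,b$ is positive. In either case $\dim K=n$. By continuity and translation invariance, $c\Pi K=\{0\}$ and $\Psi K=\{0\}$. The first identity gives $c=0$, and the second gives $m_0=\dots=m_n=0$. So $\Phi=aJ$ or $\Phi=-bJ$.
\end{proof}

The following examples show that the assumptions of Theorem \ref{thm:main} cannot be omitted.

\begin{example}
The valuation $\Phi K=JK+V_n(K)B$ belongs to $\MVal$ and maps every polytope of dimension less than $n$ to a polytope. It is not classical, so the body $K$ has to have interior points.
\end{example}

\begin{example}
Let $\Omega$ denote the affine surface area, which vanishes on polytopes. Then $\Phi K=JK+\Omega(K)B$ maps polytopes to polytopes and has all the required properties except for continuity. Similarly, $\Phi K=JK+V_n(K\cap B)B$ has all of them except for translation invariance. It maps every polytope which is disjoint from $B$ to a polytope, but it does not map the cube $[-1,1]^n$ to one.
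\end{example}

\section{Fixed bodies of Minkowski endomorphisms}\label{sec:fixed}

A Minkowski endomorphism is called \emph{trivial} if it has the form $K\mapsto aJK+bJ(-K)$. When $a+b>0$ such a map sends every centrally symmetric body to a homothet of itself. Kiderlen showed that other endomorphisms behave very differently:

\begin{thm}[\cite{Kiderlen}]\label{thm:kiderlen}
If a non-trivial weakly monotone Minkowski endomorphism maps a convex body to a homothet of itself, then this body is a ball.
\end{thm}

For related results on iterates and on valuations of higher degree see \cite{OM}, \cite{BO1} and \cite{BO2}. Weak monotonicity means that the kernel of the endomorphism is a non-negative measure, up to a linear term. In view of the examples in \cite{Dorrek} and \cite{BO2} this is a real restriction. Theorem \ref{thm:split} allows us to remove it. Below, points count as balls of radius $0$.

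\begin{thm}\label{thm:fixed}
Let $\Phi$ be a non-trivial Minkowski endomorphism. Then $\Phi B=rB$ with $r>0$, and for every $K\in\KK^n$ the bodies $r^{-k}\Phi^kK$ converge to the centered ball with the same mean width as $K$. If $\Phi^kK$ is similar to $K$ for some $k\ge1$, then $K$ is a ball.
\end{thm}

\begin{proof}
Decompose $\Phi$ as in Theorem \ref{thm:split}. As in the proof of Corollary \ref{cor:homog} all terms have degree $1$. So $c=0$, and \eqref{eq:R} reduces to $S_1(\Psi K)=T_{\nu_1'}S_1(K)$. Put $\psi_m=\int P_m\dd\nu_1'$. By (A3) and \eqref{eq:mult}, $h_{\Psi K}$ is obtained from $h_K$ by deleting the harmonic component of degree $1$ and multiplying the component of each degree $m\ne1$ by $\psi_m$.

Since $\Phi$ is non-trivial, some $\Psi K$ has positive mean width, and hence $\psi_0>0$. For $n\ge3$ we have $|P_m|\le1$ and $P_m\to0$ pointwise on $(-1,1)$. As $\nu_1'$ has no atoms at $\pm1$, it follows that $\psi_m\to0$. We claim that
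\begin{equation}\label{eq:gap}
|\psi_m|<\psi_0\qquad\text{for all }m\ge2.
\end{equation}

Let $\Theta=\psi_0^{-1}\Psi$. For $k\ge1$ the bodies $\Theta^kK$ contain the origin and have the same mean width as $K$, so they form a bounded sequence. Choosing $K$ such that $h_K$ has a non-zero component of degree $m$, we see that $|\psi_m|\le\psi_0$ for $m\ge2$. The set $I=\{m\ne1:|\psi_m|=\psi_0\}$ is finite and contains $0$. Let $E$ be the orthogonal projection onto the span of the harmonics with degrees in $I$. Then $h_{\Theta^{2k}K}\to Eh_K$ in $L^2(\sigma)$. By the Blaschke selection theorem, $Eh_K$ is a support function for every $K$.

Suppose that $I$ contains some $m\ge2$, and let $Y\ne0$ be a harmonic of degree $m$. The trace of $AY$ is $(n-1)\beta_mY$, which takes negative values, while $A1=\mathrm{Id}$. So there is a largest $\lambda>0$ for which $f=1+\lambda Y$ satisfies $Af\succeq0$, and then $\ip{Af(u)v}v=0$ for some orthogonal unit vectors $u,v$. Define
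\[
\ell(g)=\ip{A(Eg)(u)v}v,\qquad g\in C(\Sp).
\]
This linear functional is non-negative on support functions, and it satisfies $\ell(f)=0$ and $\ell(1)=1$. Since $I$ is finite, $\ell(g)=\int gp\dd\sigma$ for a polynomial $p$.

The body with support function $f$ is not a point, and all of its support sets are points because $f$ is smooth. It therefore has dimension $n$. By (A1) and (A4), $Af$ is positive definite on some non-empty open set $U\subseteq\Sp$. If $g$ is smooth with compact support in $U$, then $f\pm\varepsilon g$ are support functions for small $\varepsilon>0$, and so $\ell(g)=0$. Hence $p$ vanishes on $U$, and by analyticity on all of $\Sp$. This contradicts $\ell(1)=1$ and proves \eqref{eq:gap}.

Now $r=a+b+\psi_0>0$. The map $r^{-1}\Phi$ preserves the component of degree $0$ and deletes the component of degree $1$. It multiplies the component of degree $m\ge2$ by $(a+(-1)^mb+\psi_m)/r$, which has absolute value less than $1$ by \eqref{eq:gap}. So the support functions of $r^{-k}\Phi^kK$ converge in $L^2(\sigma)$ to the constant $\int h_K\dd\sigma$. These bodies form a bounded sequence, so they also converge in the Hausdorff metric.

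Finally, assume that $\Phi^kK$ is similar to $K$. Then $r^{-k}\Phi^kK$ is congruent to $K$, since the two have the same mean width. For $m\ge2$ the $L^2$ norm of the component of degree $m$ is invariant under congruences, and $r^{-k}\Phi^k$ multiplies it by a factor smaller than $1$. All these components of $h_K$ therefore vanish, and $K$ is a ball.
\end{proof}

Our arguments use the full rotation group, through Theorem \ref{thm:sw} and through the bodies of revolution in Lemma \ref{lem:revolution}. For smaller groups there are more valuations that preserve polytopes. For the unitary group, for example, one has the complex difference bodies and complex projection bodies of \cite{Abardia} and \cite{AB} that are generated by polygons. We do not know whether a single polytope is still enough in this setting:

\begin{problem}
Let $G\subseteq SO(n)$ be a compact group which acts transitively on $\Sp$. Let $\Phi$ be a continuous, translation invariant and $G$-equivariant Minkowski valuation that maps some convex body with interior points to a polytope. Does $\Phi$ map every polytope to a polytope?
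\end{problem}

\end{document}
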